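\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\QK}{QK}
\DeclareMathOperator{\ev}{ev}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\ek}{\varepsilon_k}
\newcommand{\gw}[1]{\langle #1\rangle_{\ek}}

\begin{document}
\title[Quantum K-theory of lines]{Quantum K-theory of lines in homogeneous spaces via $\P^1$-bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\ek$ be the class of a Schubert curve in $X=G/P$. For a large class of $X$, Li and Mihalcea computed the equivariant K-theoretic Gromov-Witten invariants and the quantum K-theory structure constants $N_{u,v}^{w,\ek}$ of degree $\ek$, and proved vanishing and sign properties of these constants. We give a short proof of their main theorem. The formulas and the vanishing come from the cohomology of $\cO$ and $\cO(-1)$ on a line. The signs come from the ampleness of the diagonal in $\P^1\times\P^1$.
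\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is a simply connected simple algebraic group over $\C$, and $T\subset B\subset P$ are a maximal torus, a Borel subgroup and a parabolic subgroup. A simple root $\alpha_k$ outside the Levi factor of $P$ gives a Schubert curve in $X=G/P$. We write $\ek\in H_2(X;\Z)$ for its class, and call the curves in this class \emph{lines}. The quantum K-theory ring $\QK_T(X)$ of Givental and Lee \cite{Gi,Lee} deforms $K_T(X)$ by means of K-theoretic Gromov-Witten (KGW) invariants. In the Schubert basis $\{\cO^u\}_{u\in W^P}$ its product begins
\[
\cO^u\circ\cO^v=\sum_w c_{u,v}^w\,\cO^w+\sum_{w,k}N_{u,v}^{w,\ek}\,q_k\,\cO^w+\cdots,
\]
where the $c_{u,v}^w$ are the structure constants of $K_T(X)$. Li and Mihalcea \cite{LM} determined the terms linear in $q$ for most $X$. Our purpose is to give a simpler proof of their main theorem.

\subsection{Statement of results}
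Call $P$ \emph{$k$-free} if no simple root of its Levi factor is adjacent to $\alpha_k$; for instance $B$ is $k$-free. Adjoining $\alpha_k$ to such a $P$ gives a parabolic subgroup $P(k)$ and a $\P^1$-bundle
\[
\pi:X\to X':=G/P(k).
\]
Let $\partial_k=\pi^*\pi_*$ be the divided difference operator on $K_T(X)$. For $u$ in the Weyl group, $u_k$ denotes the shorter and $u^k$ the longer of $u$ and $us_k$. Further notation is explained in \S\ref{s:prelim}.

\begin{thm}[{\cite[Thm.~1.1]{LM}}]\label{T:main}
Suppose that $P$ is $k$-free. Let $u,v,w\in W^P$ and $a,b,c\in K_T(X)$.

(a) We have $\gw{a,b,c}=\chi_X(\partial_ka\cdot\partial_kb\cdot c)$. In particular $\gw{\cO^u,\cO^v,c}=\chi_X(\cO^{u_k}\cdot\cO^{v_k}\cdot c)$.

(b) In $K_T(X)$ we have
\begin{equation}\label{E:product}
\sum_{z\in W^P} N_{u,v}^{z,\ek}\,\cO^z=\partial_k\cO^u\cdot\partial_k\cO^v-\partial_k(\cO^u\cdot\cO^v).
\end{equation}
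That is, $N_{u,v}^{w,\ek}=c_{u_k,v_k}^w-\delta_{w^k,ws_k}(c_{u,v}^w+c_{u,v}^{w^k})$.

(c) The equivariant constant $N_{u,v}^{w,\ek}$ is zero whenever $u_k=u$ or $v_k=v$.

(d) Non-equivariantly, $(-1)^{\ell(u)+\ell(v)-\ell(w)}N_{u,v}^{w,\ek}\ge0$.
\end{thm}

In \cite{LM}, parts (a)--(c) are extended to a larger class of parabolic subgroups. We recover these extensions in \S\ref{ss:general}.

The original proof studies the varieties of lines meeting two Schubert varieties, or meeting a Richardson variety. It shows that their evaluation maps are cohomologically trivial and that the images have rational singularities. This takes a criterion derived from a theorem of Koll\'ar \cite[Thm.~3.1]{BM} and the theory of projected Richardson varieties \cite{BC,KLS}. Brion's positivity theorem \cite{Br} is then applied to each term of \eqref{E:product}.

Two parts have since received other proofs. Buch, Chen and Xu \cite{BCX} obtained (a), for any number of marked points, from a birational map of the moduli space onto a fibre power of the space of pointed lines, together with the rationality of its singularities. Very recently Buch, Chaput, Mihalcea and Perrin \cite{BCMP}, and Yang \cite{Ya} for $G/B$, proved the much stronger form of (d) that is equivariant and covers all degrees. Following \cite[Rmk.~5.3]{BM}, they write a structure constant as the Euler characteristic of a boundary ideal sheaf over the moduli space. They then construct a nef and big divisor from quasimaps, and apply a vanishing theorem for singular pairs or for stacks.

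Our proof of (a) is linear algebra over $K_T(X')$: the formula only has to be tested on $\cO$ and $\cO(-1)$. Parts (b) and (c) follow at once. For (d), we read the two terms of \eqref{E:product} as all pairs of points on a line, minus the pairs of equal points. This leads to the following construction. Let $\tau:S\to X(w)\subset X$ be a Bott-Samelson resolution, with boundary $E$, and set
\[
V=S\times_{X'}X\times_{X'}X .
\]
Let $\rho:V\to S$ and $f:V\to X\times X$ be the projections, let $\Theta\subset V$ be the divisor where the two points of $X$ agree, and put $D=\Theta+\rho^*E$.

\begin{thm}\label{T:key}
Suppose that $P$ is $k$-free, and let $u,v,w\in W^P$.

(a) Non-equivariantly, $N_{u,v}^{w,\ek}=\chi_V\bigl(f^*(\cO^u\boxtimes\cO^v)\cdot\cO_V(-D)\bigr)$.

(b) The variety $V$ is smooth and projective of dimension $\ell(w)+2$. The divisor $D$ has simple normal crossings and is the support of an effective ample divisor.
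\end{thm}

The sign now follows from Kleiman transversality and Kawamata-Viehweg vanishing on a smooth variety. This last step is Brion's method \cite{Br} (see also \cite{AGM}), and we give it in full. The plan of writing $N_{u,v}^{w,\ek}$ as one Euler characteristic and then proving a vanishing statement is also that of \cite{BCMP,Ya}. The simplification comes from leaving the moduli space. There the boundary supports no ample divisor, even in degree $\ek$ (Remark~\ref{R:ample}), whereas on $V$ ampleness is immediate. Our proof uses no result of \cite{LM}, no Richardson varieties or quasimaps, and no earlier positivity theorem.

\section{Preliminaries}\label{s:prelim}

This section fixes notation and lists the standard facts that we use.

\subsection{Lie data}
Let $\Delta$ be the set of simple roots, $\Delta_P\subset\Delta$ those of the Levi factor of $P$, and $W_P\subset W$ the Weyl groups. The set $W^P$ of shortest representatives for $W/W_P$ consists of the $u\in W$ that send $\Delta_P$ to positive roots. Fix $\alpha_k\in\Delta\setminus\Delta_P$, with reflection $s_k$.

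Suppose $P$ is $k$-free, so that $\Delta_{P(k)}=\Delta_P\cup\{\alpha_k\}$ and $s_k$ fixes $\Delta_P$ pointwise. Then $u_k\in W^{P(k)}$ and $u^k\in W^P$ for every $u\in W^P$. The fibres of $\pi$ are the translates of $P(k)/P\simeq\P^1$, and have class $\ek$. The fundamental weight $\omega_k$ gives an equivariant line bundle $\cO(1)$ on $X$ of degree one on these fibres. Thus $X$ is the projectivization of an equivariant bundle of rank two on $X'$.

\subsection{Equivariant K-theory and Schubert classes}
Products, pull-backs and push-forwards of K-classes are derived, and $\chi_Z$ is the push-forward from $Z$ to a point. We use the projection formula, and base change for Tor-independent fibre squares \cite[Tag 08IB]{SP}; the latter applies in particular when one of the two maps is flat. For $k$-free $P$, the projective bundle theorem \cite[\S5.2]{CG} gives
\begin{equation}\label{E:rank2}
K_T(X)=K_T(X')\cdot1\ \oplus\ K_T(X')\cdot\cO(-1).
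\end{equation}

For $w\in W^P$ let $X(w)=\overline{BwP/P}$, of dimension $\ell(w)$, and $Y(w)=\overline{B^-wP/P}$, of codimension $\ell(w)$. Put $\cO^w=[\cO_{Y(w)}]$. Let $\xi_w$ be the class of the ideal sheaf in $X(w)$ of the boundary $\partial X(w)=X(w)\setminus BwP/P$. These classes form dual bases: $\chi_X(\cO^u\cdot\xi_w)=\delta_{u,w}$ \cite[Prop.~2.1]{GK}.

A projection $p:G/Q\to G/P$ satisfies
\begin{equation}\label{E:proj}
p^*\cO^u=\cO^u\quad(u\in W^P),\qquad p_*\cO^z=\cO^{\bar z}\quad(z\in W^Q),
\end{equation}
where $\bar z\in W^P$ represents $zW_P$ \cite[Thm.~3.3.4]{BK}. For $k$-free $P$ it follows that
\begin{equation}\label{E:div}
\partial_k\cO^u=\cO^{u_k}.
\end{equation}

A reduced word for $w\in W^P$ defines a Bott-Samelson resolution $\tau:S\to X(w)$. The variety $S$ is smooth and projective, and $\tau$ is an isomorphism over the open cell. The complement $E\subset S$ of the cell is a simple normal crossing divisor, and it is the support of an effective ample divisor $A_S$. (If $S$ is a point, $E=A_S=0$.) Moreover
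\begin{equation}\label{E:BS}
\tau_*[\cO_S]=[\cO_{X(w)}],\qquad\tau_*[\cO_S(-E)]=\xi_w .
\end{equation}
For these facts see \cite[Ch.~2 and 3]{BK} and \cite[proof of Lemma 4]{Br}.

\subsection{Transversality and vanishing}
We need two general theorems on complex varieties.

\begin{thm}[Kleiman {\cite[Thm.~2]{Kl}}]\label{T:Kl}
Let a connected algebraic group act transitively on $F$, and let $Z_1\to F$ and $Z_2\to F$ be morphisms of irreducible varieties. After the second map is translated by a general group element, $Z_1\times_FZ_2$ is empty or of pure dimension $\dim Z_1+\dim Z_2-\dim F$. It is smooth if $Z_1$ and $Z_2$ are.
\end{thm}

\begin{thm}[Kawamata-Viehweg {\cite[Thm.~9.1.18]{La}}]\label{T:KV}
Let $H$ be a nef and big $\mathbb Q$-divisor with simple normal crossing support on a smooth projective variety $Z$. Then $H^i(Z,\cO_Z(-\lceil H\rceil))=0$ for $i<\dim Z$.
\end{thm}

\subsection{Stable maps and structure constants}
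Let $M_n=\Mb_{0,n}(X,\ek)$ be the space of $n$-pointed genus zero stable maps of degree $\ek$, with evaluation maps $\ev_i$. It is normal and projective. If these stable maps have no automorphisms, it is a smooth fine moduli space \cite[Thm.~2]{FP}. In that case the map $\phi:M_{n+1}\to M_n$ forgetting the last point is the universal curve, and $\ev_{n+1}$ is the universal map \cite[\S4]{BeM}.

The KGW invariants are the symmetric multilinear forms
\[
\gw{a_1,\dots,a_n}=\chi_{M_n}(\ev_1^*a_1\cdots\ev_n^*a_n).
\]
In degree $\ek$, the definition of the quantum product \cite{Gi,BM} reads
\begin{equation}\label{E:defN}
\begin{split}
N_{u,v}^{w,\ek}&=\gw{\cO^u,\cO^v,\xi_w}-\sum_zc_{u,v}^z\gw{\cO^z,\xi_w}\\
&=\gw{\cO^u,\cO^v,\xi_w}-\gw{\cO^u\cdot\cO^v,\xi_w}.
\end{split}
\end{equation}

\section{K-theoretic Gromov-Witten invariants of lines}

In this section $P$ is $k$-free, and we prove Theorem~\ref{T:main}(a).

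Since $\pi_*\ek=0$, a stable map of degree $\ek$ lands in a fibre of $\pi$, and it has degree one there. So one component of the curve maps isomorphically onto the fibre and the others are contracted. An automorphism is the identity on the first component, hence also on the stable pointed trees attached to it. Therefore $\phi:M_{n+1}\to M_n$ is the universal curve. With one marked point, stability allows no contracted component. Thus $\ev_1:M_1\to X$ is a bijective morphism of smooth varieties, and so an isomorphism.

\begin{lemma}\label{L:forget}
For $n\ge1$ and $a\in K_T(X)$ we have $\phi_*\ev_{n+1}^*a=\ev_1^*\partial_ka$ in $K_T(M_n)$.
\end{lemma}

\begin{proof}
All marked points map to the same fibre of $\pi$, so $\pi\circ\ev_{n+1}=\pi\circ\ev_1\circ\,\phi$. By the projection formula, both sides are $K_T(X')$-linear in $a$. By \eqref{E:rank2} we may take $a=1$ or $a=\cO(-1)$. The right side is then $1$ or $0$, respectively.

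A fibre $C$ of $\phi$ is a tree of projective lines, so $H^0(\cO_C)=\C$ and $H^1(\cO_C)=0$. The pull-back of $\cO(-1)$ to $C$ has degree $-1$ on one component and is trivial on the others. A section vanishes on that component, and hence everywhere because $C$ is connected. The Euler characteristic is zero by Riemann-Roch, so $H^1$ vanishes too. As $\phi$ is flat, cohomology and base change shows that the left side is also $1$ or $0$, respectively.
\end{proof}

The case $a=1$ is the string equation of \cite{Gi,Lee}, and the case $a=\cO(-1)$ is an elementary instance of the K-theoretic divisor axiom, cf.~\cite{LNSX}.

\begin{proof}[Proof of Theorem~\ref{T:main}(a)]
We have $\ev_i\circ\,\phi=\ev_i$ for $i\le n$, and $M_1\simeq X$. The projection formula and Lemma~\ref{L:forget}, for $n=1$ and $n=2$, give
\begin{equation}\label{E:23}
\begin{split}
\gw{c,a}&=\chi_X(c\cdot\partial_ka),\\
\gw{c,a,b}&=\gw{c\cdot\partial_kb,\,a}=\chi_X(c\cdot\partial_kb\cdot\partial_ka).
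\end{split}
\end{equation}
The formula for Schubert classes follows from \eqref{E:div}.
\end{proof}

\section{Applications to quantum K-theory}

We now prove the remaining parts of Theorem~\ref{T:main}. The group $P$ is $k$-free until \S\ref{ss:general}.

\subsection{The structure constants and their vanishing}

\begin{proof}[Proof of Theorem~\ref{T:main}(b) and (c)]
Substituting \eqref{E:23} in \eqref{E:defN} gives
\begin{equation}\label{E:N}
N_{u,v}^{w,\ek}=\chi_X\Bigl(\bigl(\partial_k\cO^u\cdot\partial_k\cO^v-\partial_k(\cO^u\cdot\cO^v)\bigr)\cdot\xi_w\Bigr),
\end{equation}
which is \eqref{E:product} by duality. By \eqref{E:div}, the right side of \eqref{E:product} equals $\cO^{u_k}\cdot\cO^{v_k}-\sum_zc_{u,v}^z\cO^{z_k}$. The equation $z_k=w$ has the solutions $z=w$ and $z=w^k$ if $w^k=ws_k$, and none otherwise. This proves (b).

For (c), say $v_k=v$. Then $\cO^v=\partial_k\cO^v$ is pulled back from $X'$. The projection formula gives $\partial_k(\cO^u\cdot\cO^v)=\partial_k\cO^u\cdot\cO^v$, so \eqref{E:product} is zero.
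\end{proof}

\subsection{The diagonal and positivity}

\begin{proof}[Proof of Theorem~\ref{T:key}]
Consider the $\P^1\times\P^1$-bundle $\pi_2:X\times_{X'}X\to X'$. Flat base change and the projection formula give $(\pi_2)_*(a\boxtimes b)=\pi_*a\cdot\pi_*b$. The diagonal $\Theta_0\simeq X$ is a divisor in this bundle, and $[\cO(-\Theta_0)]=1-[\cO_{\Theta_0}]$. Hence
\begin{equation}\label{E:diag}
(\pi_2)_*\bigl((a\boxtimes b)\cdot\cO(-\Theta_0)\bigr)=\pi_*a\cdot\pi_*b-\pi_*(a\cdot b).
\end{equation}
The map $\rho:V\to S$ and the divisor $\Theta$ are the base changes of $\pi_2$ and $\Theta_0$ along $\pi\circ\tau$. Since $\pi_2$ is flat, \eqref{E:diag} pulls back to
\[
\rho_*\bigl(f^*(a\boxtimes b)\cdot\cO_V(-\Theta)\bigr)=\tau^*\bigl(\partial_ka\cdot\partial_kb-\partial_k(a\cdot b)\bigr).
\]
Take $a=\cO^u$ and $b=\cO^v$, multiply by $\cO_S(-E)$, and apply $\chi_S$. By the projection formula, the left side becomes the Euler characteristic in (a). By \eqref{E:BS} and \eqref{E:N}, the right side becomes $N_{u,v}^{w,\ek}$.

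For (b), note that $V$ is a $\P^1\times\P^1$-bundle over $S$, and that $\Theta$ is smooth over $S$. So $V$ is smooth and projective of dimension $\ell(w)+2$, and $D=\Theta+\rho^*E$ has simple normal crossings. On each fibre of $\rho$ the divisor $\Theta$ is the diagonal, which is ample. Therefore
\[
A=\Theta+m\,\rho^*A_S
\]
is ample for $m\gg0$ \cite[Thm.~1.7.8 and Prop.~1.7.10]{La}. Its support is $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(d)]
The varieties $Y(u)$ and $Y(v)$ are translates of $B$-stable Schubert varieties. Let $R$ be the product of their Bott-Samelson resolutions. Let $\sigma:R\to X\times X$ be the natural map, translated by a general element of $G\times G$. Translation acts trivially on non-equivariant K-theory, so $\sigma_*[\cO_R]=\cO^u\boxtimes\cO^v$ by \eqref{E:BS}. Put
\[
Z=V\times_{X\times X}R,\qquad r=\ell(w)+2-\ell(u)-\ell(v),
\]
and let $h:Z\to V$ be the projection.

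Apply Theorem~\ref{T:Kl} to $R$, paired with $V$ and with each intersection of components of $D$. It shows that $Z$ is empty or smooth of pure dimension $r$, and that $h^*D$ is a reduced simple normal crossing divisor. Since $V$, $R$ and $X\times X$ are smooth and $Z$ has the expected dimension, $f$ and $\sigma$ are Tor-independent. So $f^*\sigma_*[\cO_R]=h_*[\cO_Z]$, and Theorem~\ref{T:key}(a) becomes
\[
N_{u,v}^{w,\ek}=\chi\bigl(Z,\cO_Z(-h^*D)\bigr).
\]
If $Z$ is empty or $r=0$, we are done.

Otherwise apply Theorem~\ref{T:Kl} to $V$ and the boundary of $R$. The part of $Z$ over that boundary has dimension less than $r$, and $h$ is injective away from it. As $A$ is ample, $h^*A$ is therefore nef and big on every component of $Z$. For small rational $t>0$ we have $\lceil t\,h^*A\rceil=h^*D$. By Theorem~\ref{T:KV}, the sheaf $\cO_Z(-h^*D)$ has cohomology only in degree $r$, and so
\[
(-1)^rN_{u,v}^{w,\ek}=\dim H^r\bigl(Z,\cO_Z(-h^*D)\bigr)\ge0 .
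\]
Finally, $r$ has the same parity as $\ell(u)+\ell(v)-\ell(w)$.
\end{proof}

This completes the proof of Theorem~\ref{T:main}. The next two remarks are not used elsewhere.

\begin{remark}\label{R:ample}
On $M_3$ the role of $\Theta$ is played by the divisor $\mathcal D$ where a node separates the points $1,2$ from the point $3$. Place $1$ and $3$ on a contracted component over a fixed point of $X$, and let $2$ move along the line. This gives a complete curve that misses $\mathcal D$ and is contracted by $\ev_3$. So no combination of $\mathcal D$ and pull-backs by $\ev_3$ is ample. The map $M_3\to X\times_{X'}X\times_{X'}X$ sends this curve to one that does meet the diagonal.
\end{remark}

\begin{remark}\label{R:equiv}
It is suggested in \cite[Rmk.~6.7]{LM} that the equivariant form of (d), now a case of \cite{BCMP}, be proved by extending \cite[Thm.~4.1]{AGM} from ample to nef and big divisors. Formula \eqref{E:diag} shows that the ample case is enough. For the diagonal action of $T$ on $X\times X$, that theorem says the following. Let $\Omega\subset X\times X$ be a $T$-stable subvariety with rational singularities, and let $\partial\subset\Omega$ be a $T$-stable reduced Cohen-Macaulay divisor supporting an ample divisor. Then
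\[
(-1)^{\dim\Omega-\ell(u)-\ell(v)}\chi_{X\times X}\bigl((\cO^u\boxtimes\cO^v)\cdot[\cO_\Omega(-\partial)]\bigr)
\]
has nonnegative coefficients when expanded in the variables $e^{-\alpha}-1$, $\alpha\in\Delta$.

The class \eqref{E:product} is pulled back from $X'$, so we may assume $w\in W^{P(k)}$. Take $\Omega=\pi_2^{-1}X'(w)$ and $\partial=(\Theta_0\cap\Omega)\cup\pi_2^{-1}(\partial X'(w))$. The Schubert variety $X'(w)$ has rational singularities, and its boundary is Cohen-Macaulay \cite[Lemma~4]{Br} and supports an ample divisor. These properties pass to $(\Omega,\partial)$, because $\pi_2$ is locally a product with $\P^1\times\P^1$, with $\Theta_0$ corresponding to the diagonal. For the same reason $[\cO_\Omega(-\partial)]=\pi_2^*\xi_w\cdot\cO(-\Theta_0)$. By \eqref{E:diag}, the Euler characteristic above is the equivariant constant $N_{u,v}^{w,\ek}$.
\end{remark}

\subsection{More general parabolic groups}\label{ss:general}
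As in \cite{LM}, let $\mathcal P$ be the set of pairs $(P,\alpha_k)$, with $\alpha_k\notin\Delta_P$, such that $\alpha_k$ is long or its connected component in $\Delta_P\cup\{\alpha_k\}$ is simply laced. This condition persists when $P$ is made smaller. Deleting the neighbours of $\alpha_k$ from $\Delta_P$ defines a $k$-free subgroup $P_k\subset P$. Let $w_{P_k}$ be the longest element of $W_{P_k}$, let $p:G/P_k\to G/P$ be the projection, and let $\pi$ now denote the $\P^1$-bundle map of $G/P_k$.

Like \cite{LM}, we rely here on the classification of lines due to Strickland \cite[Thm.~1]{St} and to Landsberg and Manivel \cite[Thm.~4.3]{LaM}. It says that for $(P,\alpha_k)\in\mathcal P$, each line of degree $\ek$ in $G/P$ is the isomorphic image under $p$ of exactly one fibre of $\pi$.

\begin{thm}[{\cite[Thms.~5.1, 6.8 and 6.9]{LM}}]
Let $(P,\alpha_k)\in\mathcal P$ and $u,v,w\in W^P$.

(a) For a parabolic subgroup $Q$ with $B\subset Q\subset P$, the two-point and three-point KGW invariants of degree $\ek$ are unchanged by pull-back from $G/P$ to $G/Q$.

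(b) The invariant $\gw{\cO^u,\cO^v,\cO^w}$ of $G/P$ equals the invariant $\gw{\cO^u,\cO^v,\cO^{ww_{P_k}}}$ of $G/B$.

(c) In terms of the structure constants of $K_T(G/P_k)$,
\[
N_{u,v}^{w,\ek}=\sum_{xW_P=wW_P}c_{u_k,v_k}^x-\sum_{y_kW_P=wW_P}c_{u,v}^y\qquad(x,y\in W^{P_k}).
\]
This is zero if $u_k=u$ or $v_k=v$.
\end{thm}

\begin{proof}
The class $\ek$ is not a sum of two nonzero effective classes. So a stable map of degree $\ek$ to $G/P$ sends one component isomorphically onto a line and contracts the others. By the classification, it lifts uniquely to a stable map of degree $\ek$ to $G/P_k$. Thus $\Mb_{0,n}(G/P_k,\ek)\to\Mb_{0,n}(G/P,\ek)$ is a bijective morphism of normal projective varieties, hence an isomorphism. This proves (a) for $Q=P_k$.

Pull-back from $G/P_k$ to $G/B$ commutes with $\chi$ and $\partial_k$, by \eqref{E:proj} and \eqref{E:div}. So \eqref{E:23} gives (a) for $Q=B$. For general $Q$, compare both $G/P$ and $G/Q$ with $G/B$.

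On $G/B$ we have $\gw{\cO^u,\cO^v,c}=\chi(\cO^{u_k}\cdot\cO^{v_k}\cdot c)$. Since $u_k,v_k\in W^{P_k}$, this depends only on the push-forward of $c$ to $G/P_k$. By \eqref{E:proj}, that push-forward is the same for $\cO^w$ and $\cO^{ww_{P_k}}$. Together with (a), this proves (b).

Finally, (a), \eqref{E:defN} and \eqref{E:23} show that $N_{u,v}^{w,\ek}$ is the coefficient of $\cO^w$ in
\[
p_*\bigl(\partial_k\cO^u\cdot\partial_k\cO^v-\partial_k(\cO^u\cdot\cO^v)\bigr).
\]
Now \eqref{E:proj} and \eqref{E:div} give the formula in (c), and Theorem~\ref{T:main}(b),(c) for $G/P_k$ give the vanishing.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGM} D.~Anderson, S.~Griffeth and E.~Miller, \emph{Positivity and Kleiman transversality in equivariant $K$-theory of homogeneous spaces}, J. Eur. Math. Soc. \textbf{13} (2011), 57--84.

\bibitem{BeM} K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and Gromov-Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

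\bibitem{BC} S.~Billey and I.~Coskun, \emph{Singularities of generalized Richardson varieties}, Comm. Algebra \textbf{40} (2012), 1466--1495.

\bibitem{Br} M.~Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra \textbf{258} (2002), 137--159.

\bibitem{BK} M.~Brion and S.~Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem{BCMP} A.~S.~Buch, P.-E.~Chaput, L.~C.~Mihalcea and N.~Perrin, \emph{Positivity in equivariant quantum $K$-theory of $G/P$}, arXiv:2612.35179.

\bibitem{BCX} A.~S.~Buch, L.~Chen and W.~Xu, \emph{K-theoretic Gromov-Witten invariants of line degrees on flag varieties}, arXiv:2409.09580.

\bibitem{BM} A.~S.~Buch and L.~C.~Mihalcea, \emph{Quantum $K$-theory of Grassmannians}, Duke Math. J. \textbf{156} (2011), 501--538.

\bibitem{CG} N.~Chriss and V.~Ginzburg, \emph{Representation theory and complex geometry}, Birkh\"auser, 1997.

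\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem{Gi} A.~Givental, \emph{On the WDVV equation in quantum $K$-theory}, Michigan Math. J. \textbf{48} (2000), 295--304.

\bibitem{GK} W.~Graham and S.~Kumar, \emph{On positivity in $T$-equivariant $K$-theory of flag varieties}, Int. Math. Res. Not. (2008), Art. ID rnn093.

\bibitem{Kl} S.~L.~Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{KLS} A.~Knutson, T.~Lam and D.~E.~Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. \textbf{687} (2014), 133--157.

\bibitem{LaM} J.~M.~Landsberg and L.~Manivel, \emph{On the projective geometry of rational homogeneous varieties}, Comment. Math. Helv. \textbf{78} (2003), 65--100.

\bibitem{La} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I, II}, Springer, 2004.

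\bibitem{Lee} Y.-P.~Lee, \emph{Quantum $K$-theory I: Foundations}, Duke Math. J. \textbf{121} (2004), 389--424.

\bibitem{LNSX} C.~Lenart, S.~Naito, D.~Sagaki and W.~Xu, \emph{Quantum $K$-theoretic divisor axiom for flag manifolds}, preprint, 2025.

\bibitem{LM} C.~Li and L.~C.~Mihalcea, \emph{K-theoretic Gromov-Witten invariants of lines in homogeneous spaces}, Int. Math. Res. Not. (2014), no.~17, 4625--4664; arXiv:1206.3593.

\bibitem{SP} The Stacks Project Authors, \emph{The Stacks project}.

\bibitem{St} E.~Strickland, \emph{Lines in $G/P$}, Math. Z. \textbf{242} (2002), 227--240.

\bibitem{Ya} L.~Yang, \emph{Positivity of Schubert structure constants in $QK_T(G/B)$}, arXiv:2612.24173.

\end{thebibliography}

\end{document}
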